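\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\D}{\mathsf D}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\bS}[1]{\boldsymbol\Sigma^1_{#1}}
\newcommand{\bP}[1]{\boldsymbol\Pi^1_{#1}}
\newcommand{\bD}[1]{\boldsymbol\Delta^1_{#1}}
\newcommand{\rest}{{\upharpoonright}}

\begin{document}
\begin{frontmatter}
\title{Preserving levels of projective determinacy by proper forcings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $m$ be the largest even number not exceeding $n+2$. We prove that every provably proper $\bS m$ forcing preserves $\bP{n+1}$-determinacy and, under this hypothesis, satisfies $\bS{n+3}$-absoluteness. The same holds for countable support iterations of provably strongly proper $\bS2$ forcings. The first result is optimal for every $n$. Consistently, a provably proper $\Pi^1_m$ forcing adds a real without a sharp. So does a proper Borel forcing, even over a model of projective determinacy. This answers questions of Castiblanco and Schlicht and of Ikegami.
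\end{abstract}
\end{frontmatter}

\section{Motivation}

By the L\'evy--Solovay theorem \cite{LS}, forcing preserves the measurable cardinals above its size. The determinacy of $\bP{n+1}$ games, abbreviated here by $\D_n$, is also a large cardinal property: it says that the mouse $M_n^\sharp(x)$ exists for every real $x$. These mice are countable, however, so a forcing on the reals is not small for them. Indeed, David \cite{David} showed that a $\bS3$ forcing can destroy $\D_0$.

There are positive results for simpler forcings. Schlicht \cite[Lemma 3.11]{Sch} proved that $\Sigma^1_2$ provably c.c.c.\ forcings preserve every $\D_n$. Castiblanco and Schlicht \cite{CS} proved this for Sacks, Silver, Mathias, Laver and Miller forcing, together with $\bS{n+3}$-absoluteness and a theorem on thin relations. Schilhan, Schlicht and Sch\"urz (see \cite{Schurz}) obtained the preservation of $\D_0$ by countable support iterations of simply definable proper forcings. These arguments use more than properness. Whether properness suffices for $\bS2$ forcings was left open in \cite{CS}, and Ikegami \cite[Questions 7.3 and 7.4]{Ike} had asked this for $n\le1$ and strongly arboreal forcings.

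The answer depends on whether properness is provable or merely true.

\begin{theorem}\label{main}
Let $n<\omega$ and let $m$ be the largest even number with $m\le n+2$.
\begin{enumerate}
\item[(1)] Assume $\D_n$. Every provably proper $\bS m$ forcing preserves $\D_n$ and each $M_n^\sharp(x)$, and satisfies $\bS{n+3}$-absoluteness. So does every countable support iteration of provably strongly proper $\bS2$ forcings.
\item[(2)] If $\ZFC+\D_n$ is consistent, then it has a model over which a provably proper $\Pi^1_m$ forcing adds a real without a sharp and violates $\Sigma^1_3$-absoluteness.
\item[(3)] Over the same model, a proper Borel forcing does the same. This also holds with projective determinacy in place of $\D_n$.
\end{enumerate}
\end{theorem}

Part (1) is Corollary \ref{pres}, and parts (2) and (3) are Theorem \ref{counter}. So the complexity bound in (1) is exact at every level, and it rises only at even $n$. The forcing in (3) is strongly arboreal, and it refutes both parts of \cite[Question 7.1]{CS} as well as Ikegami's two questions. We also extend the theorem on thin relations and remove its transitivity assumption, which answers \cite[Question 7.2]{CS} (cf.\ Theorem \ref{thin}). At the top complexity $\bD{n+3}$ this extension needs a hypothesis on $\PP\times\PP$, which we have not been able to remove.

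The strategy of capturing new reals over ground model mice comes from \cite{CS}. That reals added by proper forcing are generic for small forcings, given large cardinals, is an idea of Neeman and Zapletal \cite{NZ} and of Schindler \cite{Rem}. We run Schindler's argument with remarkable cardinals inside a countable mouse, where only provable properness is available, and then carry the resulting generic condition to $V$. The counterexamples combine almost disjoint coding \cite{JS} with models as side conditions \cite{Tod,Nee2}. Coding the universe into a real by proper forcing, in the absence of large cardinals, also appears in \cite{Rem}.

\section{Basic notions}

We identify $\RR$ with ${}^\omega2$. A \emph{Turing ideal} is a nonempty set of reals closed under joins and downwards under $\le_T$. Throughout, $m$ is the largest even number with $m\le n+2$. We let $\D_{-1}$ be trivially true and write $\D_\omega$ for projective determinacy.

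\subsection{Definable forcing}

A forcing $\PP=(P,\le,\perp)$ with $P\subseteq\RR$ is $\bS k$ if $P$, $\le$ and $\perp$ are $\bS k$, and likewise for other pointclasses. We fix defining formulas and a real parameter, and write $\PP^K$ for their interpretation in a model $K$. A forcing is \emph{strongly arboreal} if it consists of perfect trees ordered by inclusion and is closed under restricting a tree to the nodes comparable with a given node.

\begin{lemma}\label{predense}
Let $\PP$ be $\bS k$, and let $K$ be a $\Sigma^1_k$-correct transitive model of $\ZFC$ containing its parameter. Then $\PP^K$ is the restriction of $\PP$ to $K$, and $\perp^K$ is its incompatibility relation. If $K$ satisfies that $D$ is countable and predense below $q$, then $D$ is predense below $q$ in $V$.
\end{lemma}
\begin{proof}
Having a common extension is $\Sigma^1_k$. Predensity says that there is no $r\le q$ with $r\perp d$ for all $d\in D$, which is $\Pi^1_k$ in an enumeration of $D$.
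\end{proof}

\begin{definition}
A $\bS k$ forcing is \emph{provably proper} if $\ZFC$ proves that its formulas define a proper forcing, for every value of the parameter. It is \emph{absolutely proper} if it is proper in $V$ and in every $\Sigma^1_k$-correct countable transitive model of $\ZFC$ containing its parameter.
\end{definition}

Provably proper forcings are absolutely proper, and only the latter property will be used. For iterations we need more. Fix any sufficiently large finite fragment $\ZFC^*$ of $\ZFC$, and call its countable transitive models \emph{candidates}.

\begin{definition}
A $\bS2$ forcing $\QQ$ is \emph{provably strongly proper} if the following hold, for every value of the parameter.
\begin{enumerate}
\item[(i)] $\ZFC^*$ proves that its formulas define a forcing.
\item[(ii)] $\ZFC$ proves that, for every candidate $K$ containing the parameter, each $p\in\QQ^K$ has an extension forcing that $\dot G\cap\QQ^K$ is $K$-generic.
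\end{enumerate}
\end{definition}

Note that $\Sigma^1_2$ formulas are upwards absolute from candidates. The five tree forcings of \cite{CS} are provably strongly proper, as are Cohen, random and Hechler forcing (see \cite{JuS,Kel}).

\subsection{Inner model theory}

We use $M_n^\sharp(x)$ as in \cite{MSW}. In particular it is countable, sound and $\omega_1$-iterable, and $M_0^\sharp(x)=x^\sharp$. Its $\Sigma_1$-theory gives a canonical real \emph{code} for it. Inner model theory enters only through the standard results in this subsection.

\begin{fact}[Martin, Harrington, Neeman, Woodin; see \cite{Nee,MSW}]\label{equiv}
$\D_n$ holds if and only if $M_n^\sharp(x)$ exists for every real $x$, and then these mice are unique. Moreover, if $M_n^\sharp(x)$ exists, then so does $M_n^\sharp(y)$ for each real $y\in M_n^\sharp(x)$ \cite[Lemma 4.3]{CS}.
\end{fact}

\begin{fact}\label{def}
There is a $\Pi^1_{n+2}$ formula $\chi_n(x,w)$ which, provably in $\ZFC+\D_{n-1}$, says that $w$ is the code of an $\omega_1$-iterable $M_n^\sharp(x)$.
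\end{fact}

We recall the count (compare \cite{Steel}). The case $n=0$ is classical. For $n\ge1$ one argues by induction, allowing countable transitive sets in place of $x$. Under $\D_{n-1}$, a premouse of the required form is $\omega_1$-iterable if and only if it is iterable by the $\mathcal Q$-structure strategy, where the $\mathcal Q$-structure for a tree $\mathcal T$ is an initial segment of $M_{n-1}^\sharp(\mathcal M(\mathcal T))$; see \cite[Section 2]{MSW} and the proof of \cite[Theorem 4.5]{CS}. To express this, quantify universally over countable putative trees and over codes for these mice at their limit stages. The hypothesis on the codes is $\Pi^1_{n+1}$. The conclusion is that the tree, if it follows the $\mathcal Q$-structures, has a wellfounded last model or a cofinal branch with the right $\mathcal Q$-structure. This is $\Delta^1_2$.

\medskip
Assume $\D_n$ and let $M=M_n^\sharp(x)$. Let $\mu$ be the least measurable cardinal of $M$, or the critical point of the top measure if $n=0$. Then $V_\mu^M\models\ZFC+\mathsf{GCH}$. If $n\ge1$, let $\delta$ be the least Woodin cardinal of $M$.

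A \emph{small extension} of $M$ is a generic extension by a forcing in $V_\mu^M$. It is a \emph{collapse extension} if the forcing is $\Col(\omega,\eta)$ for a successor cardinal $\eta<\mu$ of $M$. Every small extension is contained in a collapse extension, since $\Col(\omega,\eta)$ absorbs forcings of size at most $\eta$. A \emph{companion} $J^+$ of a collapse extension $J$ is $J$ itself if $n$ is even, and any $\Col(\omega,\delta)$-generic extension of $J$ if $n$ is odd.

\begin{fact}[see \cite{SS} and the proof of {\cite[Lemma 1.17]{MSW}}]\label{rearr}
A collapse extension $M[g]$ can be rearranged as $M_n^\sharp(z)$, where $z$ is a real coding $(M|\eta,g)$. Both $z$ and the code of $M_n^\sharp(z)$ are Borel functions of $g$. If $n\ge1$, then a $\Col(\omega,\delta)$-generic extension of $M$ can be rearranged as $M_{n-1}^\sharp(z')$ for a real $z'$.
\end{fact}

\begin{lemma}\label{corr}
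Assume $\D_n$. Let $J$ be a collapse extension of some $M_n^\sharp(x)$, with companion $J^+$.
\begin{enumerate}
\item[(a)] $J$ is $\Sigma^1_m$-correct and $J^+$ is $\Sigma^1_{n+1}$-correct.
\item[(b)] If $\varphi$ is $\Sigma^1_{n+2}$ and $u\in J$ is a real, then $\varphi(u)$ holds if and only if $J^+\models\varphi(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Woodin's correctness theorem \cite[Lemma 1.17]{MSW} states that $M_n^\sharp(z)$ is $\Sigma^1_m$-correct. For odd $n$, it also states that a $\Sigma^1_{n+2}$ statement about a real of $M_n^\sharp(z)$ is true if and only if $\Col(\omega,\delta)$ forces it. By Fact \ref{rearr} this applies to $J$, and for odd $n$ it applies to $J^+$ at level $n-1$. Finally, $\Col(\omega,\delta)$ is homogeneous.
\end{proof}

\section{Proper forcings and capturing}

In this section we assume $\D_n$. The next definition is a variant of the one in \cite[Section 3]{CS}, with no restriction on the forcing that does the capturing.

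\begin{definition}
A generic extension $V[G]$ is \emph{$n$-captured} if for all reals $a\in V$ and $y\in V[G]$ there is a real $x\ge_Ta$ in $V$ such that $y$ lies in a small extension $M[g]$ of $M=M_n^\sharp(x)^V$, with $g\in V[G]$. A forcing is \emph{$n$-capturing} if all its generic extensions are $n$-captured.
\end{definition}

\subsection{Capturing absolutely proper forcings}

\begin{lemma}\label{reflect}
Let $M=M_n^\sharp(x)$ and $N=V_\mu^M$. There are inaccessible cardinals $\kappa<\lambda$ of $N$ such that, whenever $g\subseteq\Col(\omega,{<}\lambda)$ is $N$-generic, $N[g]$ contains an elementary embedding
\[\pi\colon H(\kappa^{++})^{N[g\rest\kappa]}\to H(\lambda^{++})^{N[g]}.\]
Here the successors are computed in $N$.
\end{lemma}
\begin{proof}
Iterate the least total measure of $M$ on $\mu$ twice. This gives maps $j_i\colon M\to M_i$ for $i=1,2$. Put $N_i=j_i(N)$, $\kappa=\mu$ and $\lambda=j_1(\mu)$. Then $N_1$ is the rank initial segment of $N_2$ at $\lambda$. By \L o\'s's theorem,
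\[k(j_1(f)(\kappa))=j_2(f)(\lambda)\]
defines a map which restricts to an elementary embedding $N_1\to N_2$. It has critical point $\kappa$, and $k(\kappa)=\lambda$.

Let $g\subseteq\Col(\omega,{<}\lambda)$ be $N_2$-generic. As $k$ fixes the conditions in $g\rest\kappa$, it lifts to an elementary embedding of $H(\kappa^{++})^{N_2[g\rest\kappa]}$ into $H(\lambda^{++})^{N_2[g]}$. The first structure is countable in $N_2[g]$, so we can form in $N_2[g]$ the tree of finite approximations to such an embedding. This tree is illfounded in $V$, hence in $N_2[g]$.

So $N_2$ satisfies the conclusion. Expressed by means of the forcing relation, the conclusion is a first-order sentence, and $N\equiv N_2$.
\end{proof}

\begin{theorem}\label{single}
Every absolutely proper $\bS m$ forcing $\PP$ is $n$-capturing.
\end{theorem}
\begin{proof}
Let $p\in\PP$, let $\dot y$ be a name for a real, and let $a$ be a real. As $\PP$ is proper in $V$, we may strengthen $p$ and find countable sets $A_i$, predense below $p$, whose elements decide $\dot y(i)$. Let $x$ compute $a$, $p$, the parameter of $\PP$, enumerations of the $A_i$, and the values decided. If $p\in G$, then $\dot y^G$ can be read off from $x$ and $G\cap\bigcup_iA_i$.

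Take $M,N,\kappa,\lambda$ as in Lemma \ref{reflect}. Pick an $N$-generic $g\subseteq\Col(\omega,{<}\lambda)$ in $V$, and put
\[\bar W=N[g\rest\kappa],\qquad W=N[g].\]
The reals of each of these models are the union of an increasing chain of sets $\RR\cap J$, where the $J$ are collapse extensions of $M$. By Lemma \ref{corr}(a) and the Tarski--Vaught test, $\bar W$ and $W$ are $\Sigma^1_m$-correct. In particular, $\PP^W$ is proper in $W$.

Work in $W$. Here $\lambda=\omega_1$ and $\mathsf{GCH}$ holds, so $\lambda^{++}>2^{|\PP^W|}$. The range $X$ of $\pi$ is a countable elementary submodel of $H(\lambda^{++})$. The map $\pi$ fixes every real, so it sends $\PP^{\bar W}$ to $\PP^W$. Hence there is an $(X,\PP^W)$-generic condition $q\le p$. If $D\in\bar W$ is dense in $\PP^{\bar W}$, then
\[\pi(D)\cap X=\pi[D]=D,\]
so $D$ is countable and predense below $q$.

By Lemma \ref{predense}, each such $D$ is predense below $q$ in $V$ too. Let $G\ni q$ be $\PP$-generic over $V$ and put $h=G\cap\bar W$. Then $h$ is upwards closed in $\PP^{\bar W}$ and meets all dense subsets of it in $\bar W$. Its elements are pairwise compatible in $\PP^{\bar W}$, again by Lemma \ref{predense}. So $h$ is $\bar W$-generic. Since $\bigcup_iA_i\subseteq\bar W$, the real $\dot y^G$ lies in the small extension $M[g\rest\kappa][h]$. As $p$ was arbitrary, the conditions forcing this conclusion for some $x$ are dense.
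\end{proof}

\subsection{Capturing countable support iterations}

Let $\langle d_\xi:\xi<\alpha\rangle\in V$ be a sequence of definitions, including parameters, of provably strongly proper $\bS2$ forcings. Its \emph{iteration} $\langle\PP_\xi:\xi\le\alpha\rangle$ is the countable support iteration whose $\xi$-th iterand is given by $d_\xi$ in $V^{\PP_\xi}$. We write $G_\xi$ for the generic filter on $\PP_\xi$ and $G(\xi)$ for the one on the $\xi$-th iterand.

We shall use the following observation. For each $r\in\PP_\alpha$,
\begin{equation}\label{dagger}
\{s: s\le r\ \text{ or }\ \exists\xi\ (s\rest\xi\Vdash s(\xi)\perp r(\xi))\}\quad\text{is dense.}
\end{equation}
Indeed, if $s$ has no extension of the second kind, then each $s\rest\xi$ forces that $s(\xi)$ and $r(\xi)$ are compatible, and we can choose common extensions coordinatewise. It follows that $r\in G$ if and only if $r(\xi)^{G_\xi}\in G(\xi)$ for all $\xi$.

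Let $K$ be a countable transitive model of enough of $\ZFC$ to develop iterated forcing and to ensure that its generic extensions are candidates. Let $e\colon\beta\to\alpha$ be increasing, with $\langle d_{e(\xi)}:\xi<\beta\rangle\in K$. Let $\langle\bar\PP_\xi:\xi\le\beta\rangle$ be the iteration of this sequence in $K$. A $\PP_\alpha$-generic filter $G$ \emph{induces}
\[\bar G_\eta=\{r\in\bar\PP_\eta:\ r(\xi)^{\bar G_\xi}\in G(e(\xi))\text{ for all }\xi<\eta\},\]
as long as all earlier $\bar G_\xi$ are $K$-generic. The next lemma is a version of the iteration theorem of Judah and Shelah \cite{JuS}. We include the proof.

\begin{lemma}\label{js}
For each $r\in\bar\PP_\beta$, some $q\in\PP_\alpha$ forces that $\bar G_\beta$ is $K$-generic and contains $r$.
\end{lemma}
\begin{proof}
Put $\eta^*=\sup\{e(\xi)+1:\xi<\eta\}$, so that $\bar G_\eta$ depends only on $G_{\eta^*}$. We prove the following by induction on $\eta\le\beta$. Let $\xi\le\eta$, and let $q\in\PP_{\xi^*}$ force that $\bar G_\xi$ is $K$-generic, $\dot r\in\bar\PP_\eta$ and $\dot r\rest\xi\in\bar G_\xi$. Then some $q'\in\PP_{\eta^*}$ with $q'\rest\xi^*=q$ forces that $\bar G_\eta$ is $K$-generic and contains $\dot r$. We may assume $\xi<\eta$.

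If $\eta=\zeta+1$, apply the induction hypothesis to $\dot r\rest\zeta$. Then let $q'(e(\zeta))$ name a condition below $\dot r(\zeta)^{\bar G_\zeta}$ which is generic for the candidate $K[\bar G_\zeta]$.

If $\eta$ is a limit, let $\xi=\xi_0<\xi_1<\cdots$ be cofinal in $\eta$, and let $\langle D_i:i<\omega\rangle$ list the dense open subsets of $\bar\PP_\eta$ in $K$. Start with $q_0=q$ and $\dot r_0=\dot r$. Suppose that $q_i$ forces that $\bar G_{\xi_i}$ is generic and contains $\dot r_i\rest\xi_i$. By genericity, there is a name $\dot r_{i+1}$ for a condition in $D_i$ below $\dot r_i$ whose restriction to $\xi_i$ lies in $\bar G_{\xi_i}$. The induction hypothesis gives $q_{i+1}$, with $q_{i+1}\rest\xi_i^*=q_i$, forcing that $\bar G_{\xi_{i+1}}$ is generic and contains $\dot r_{i+1}\rest\xi_{i+1}$.

Let $q'=\bigcup_iq_i$ and suppose $q'\in G$. Then $r_i\rest\xi_j\in\bar G_{\xi_j}$ for all $j\ge i$, so $r_i\in\bar G_\eta$. The set $\bar G_\eta$ is upwards closed. By \eqref{dagger} in $K$, each of its elements lies above some $r_i$, since the other alternative would put incompatible conditions into some $G(e(\zeta))$. So $\bar G_\eta$ is the generic filter generated by the $r_i$.
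\end{proof}

\begin{theorem}\label{iter}
The iteration $\PP_\alpha$ is $n$-capturing.
\end{theorem}
\begin{proof}
Fix $p\in\PP_\alpha$, a name $\dot y$ for a real, and a real $a$. Let $\theta$ be large with $V_\theta$ satisfying enough of $\ZFC$. Let $\pi\colon K\to V_\theta$ be elementary, with $K$ countable and transitive, and with $p$, $\dot y$ and the iteration in its range. Write $\bar p,\bar y,\beta$ for the preimages of $p,\dot y,\alpha$, and let $e=\pi\rest\beta$. Let $x\ge_Ta$ code $K$, and put $M=M_n^\sharp(x)$ and $N=V_\mu^M$. Let $\PP^*$ be the iteration of $\langle d_{e(\xi)}:\xi<\beta\rangle$ in $N$.

We apply Lemma \ref{js} twice. Inside $N$, it gives $q^*\in\PP^*$ forcing that the induced filter on $\bar\PP_\beta$ is $K$-generic and contains $\bar p$. In $V$, with $N$ in the role of $K$, it gives $q\in\PP_\alpha$ forcing that the induced filter $G^*\subseteq\PP^*$ is $N$-generic and contains $q^*$.

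Let $q\in G$. Each $G^*(\xi)$ is the restriction of $G(e(\xi))$ to the corresponding iterand of $N[G^*_\xi]$. So $G$ and $G^*$ induce the same filter $\bar G$ on $\bar\PP_\beta$. Thus $\bar G\in N[G^*]$ is $K$-generic and contains $\bar p$.

We check by induction on $\eta\le\beta$ that $\bar G_\eta=\pi^{-1}[G_{\pi(\eta)}]$. If this holds for all $\xi<\eta$, then $\pi$ lifts to each $K[\bar G_\xi]$, and the lift fixes reals. Hence
\[r(\xi)^{\bar G_\xi}=\pi(r)(\pi(\xi))^{G_{\pi(\xi)}}\qquad(r\in\bar\PP_\eta,\ \xi<\eta).\]
The support of $\pi(r)$ is countable, so it is contained in $\pi[\eta]$. By the remark after \eqref{dagger}, $r\in\bar G_\eta$ if and only if $\pi(r)\in G_{\pi(\eta)}$.

It follows that $p\in G$ and $\dot y^G=\bar y^{\bar G}\in M[G^*]$, a small extension of $M$. So $q$ forces $p\in\dot G$ and the required conclusion.
\end{proof}

\section{Preservation of $M_n^\sharp$ and absoluteness}

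We prove absoluteness first and derive the preservation of iterability from it.

\begin{theorem}\label{transfer}
Assume $\D_n$ and let $V[G]$ be $n$-captured. Then:
\begin{enumerate}
\item[(1)] $V\prec_{\Sigma^1_{n+3}}V[G]$.
\item[(2)] For each real $x\in V$, the mouse $M_n^\sharp(x)^V$ is still $M_n^\sharp(x)$ in $V[G]$.
\item[(3)] $\D_n$ holds in $V[G]$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Suppose that $V\prec_{\Sigma^1_j}V[G]$, where $2\le j\le n+2$; the case $j=2$ is Shoenfield's theorem. Then $\Sigma^1_{j+1}$ formulas are upwards absolute. For the downward direction, let $\varphi(y,a)\equiv\exists w\,\psi(w,y,a)$, where $\psi$ is $\Pi^1_{j-1}$. Suppose that $a\in V$ and $V[G]\models\neg\varphi(y,a)$ for some real $y$.

In $V[G]$, choose a collapse extension $J\ni y,a$ of some $M=M_n^\sharp(x)^V$, and a companion $J^+$. Consider the statement:
\begin{quote}
whenever a companion of a collapse extension of $M$ satisfies $\psi$ of some of its reals, then $\psi$ is true of these reals.
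\end{quote}
It is $\Pi^1_j$ in the code of $M$, and it holds in $V$ by Lemma \ref{corr}(a). So it holds in $V[G]$, and therefore $J^+\models\neg\varphi(y,a)$.

The existence of $J$, $J^+$ and $y$ with $y,a\in J$ and $J^+\models\neg\varphi(y,a)$ is $\Sigma^1_1$ in $a$ and the code of $M$. So there are such objects in $V$. By Lemma \ref{corr}(b), $V\models\exists y\,\neg\varphi(y,a)$.

(2) For $n\ge1$, being a winning strategy for either player in a $\bP n$ game is $\bP{n+1}$. So $\D_{n-1}$ is a $\Pi^1_{n+3}$ statement, and it holds in $V[G]$ by (1). Now apply (1) to $\chi_n$, and use Fact \ref{def} in $V[G]$.

(3) Let $y\in V[G]$ lie in the collapse extension $M[g]$, for $\Col(\omega,\eta)$ say. Let $z(\cdot)$ and $w(\cdot)$ be the Borel functions of Fact \ref{rearr}. In $V$, every $M$-generic $g'\subseteq\Col(\omega,\eta)$ has the property that $\chi_n(z(g'),w(g'))$ holds and the model coded by $w(g')$ has the same reals as $M[g']$. This assertion is $\bP{n+2}$, so it holds in $V[G]$. By Fact \ref{def}, in $V[G]$ the mouse $M_n^\sharp(z(g))$ exists and contains $y$. Now Fact \ref{equiv} yields $M_n^\sharp(y)$, and hence $\D_n$.
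\end{proof}

\begin{corollary}\label{pres}
Assume $\D_n$. Let $\PP$ be an absolutely proper $\bS m$ forcing, or a countable support iteration of provably strongly proper $\bS2$ forcings with parameters in $V$. Then (1)--(3) of Theorem \ref{transfer} hold for every $\PP$-generic $G$. For $n=0$, the second uniform indiscernible $u_2$ is preserved as well.
\end{corollary}
\begin{proof}
Only the last claim does not follow at once from Theorems \ref{single}, \ref{iter} and \ref{transfer}. For $n=0$, each real $y\in V[G]$ lies in a generic extension of some $L[x]$, $x\in V$, by a forcing that is countable in $V$. Hence $\omega_1$ is preserved and $\omega_1^{+L[y]}\le\omega_1^{+L[x]}$. Since $u_2=\sup_{y\in\RR}\omega_1^{+L[y]}$, the claim follows.
\end{proof}

The remaining part of \cite[Theorem 4.5]{CS} concerns generic extensions of countable hulls. It generalizes as follows.

\begin{lemma}\label{hull}
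Assume $\D_n$ and let $\QQ$ be $n$-capturing. Let $\pi\colon K\to V_\theta$ be elementary, where $\theta$ is sufficiently large, $K$ is countable and transitive, and $\pi(\bar\QQ)=\QQ$. Let $V'$ be $V$ or an $n$-captured extension of $V$. If $g\in V'$ is $\bar\QQ$-generic over $K$, then $K[g]$ is $\Sigma^1_{n+2}$-correct in $V'$. In particular, it computes $M_n^\sharp$ correctly.
\end{lemma}
\begin{proof}
Let $u\in K[g]$ be a real. By elementarity, $K[g]$ contains a collapse extension $J\ni u$ of $M_n^\sharp(x)^K=M_n^\sharp(x)$ for some $x\in K$, and a companion $J^+$. By Theorem \ref{transfer} and elementarity, Lemma \ref{corr}(b) holds both in $K[g]$ and in $V'$. So both models evaluate $\Sigma^1_{n+2}$ statements about $u$ as $J^+$ does.
\end{proof}

\section{Preserving orbits of thin relations}

A relation $R$ on $\RR$ is \emph{thin} if there is no perfect set of pairwise unrelated reals. It is \emph{absolutely} $\bD k$ if it has $\bS k$ and $\bP k$ definitions that are equivalent in all generic extensions. Adding the diagonal affects neither property, so we consider reflexive relations. The next argument descends from Foreman and Magidor \cite[Theorem 3.4]{FM} and from \cite[Section 6]{CS}.

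\begin{theorem}\label{thin}
Assume $\D_n$. Let $\PP$ be $n$-capturing, and let $R$ be a thin reflexive relation. Suppose that either
\begin{enumerate}
\item[(i)] $R$ is $\bS{n+2}$ or $\bP{n+2}$, or
\item[(ii)] $R$ is absolutely $\bD{n+3}$, $\PP$ is proper, and $\PP\times\PP$ is $n$-capturing.
\end{enumerate}
If $G$ is $\PP$-generic, then for each real $y\in V[G]$ there are $z\in V$ and $w\in V[G]$ with $z\,R\,w\,R\,y$.
\end{theorem}
\begin{proof}
We first find a countable transitive $K\in V$, a forcing $\QQ\in K$, a name $\dot y\in K$ and an open set $A\subseteq\QQ\times\QQ$ in $K$ with two properties. One is that $y=\dot y^g$ for some $K$-generic $g\in V[G]$. The other is that, for all mutually $K$-generic $g_0,g_1\in V[G]$,
\begin{equation}\label{decide}
\dot y^{g_0}\,R\,\dot y^{g_1}\iff(g_0\times g_1)\cap A\ne\emptyset.
\end{equation}

In case (i), let $K=M_n^\sharp(x)$ capture $y$ by $\QQ=\Col(\omega,\eta)$, where $x$ computes the parameter of $R$. Each $K[g_0\times g_1]$ is a collapse extension. Let $A$ consist of the pairs forcing that its companions satisfy $\dot y^{g_0}R\,\dot y^{g_1}$. Then \eqref{decide} follows from Lemma \ref{corr}(b) in $V[G]$.

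In case (ii), properness gives a countable $X\prec V_\theta$ in $V$ such that $G$ is $X$-generic and $X$ contains $\PP$, a name for $y$ and the parameter of $R$. Let $K$ be its collapse and $\QQ$ the image of $\PP$. Let $\varphi$ and $\psi$ be the $\bS{n+3}$ definitions of $R$ and of its complement, and let $A$ consist of the pairs forcing $\varphi$ over $K$. By elementarity, $K[g_0\times g_1]$ satisfies $\varphi$ or $\psi$ at the pair in question. Both formulas are upwards absolute to $V[G]$ by Lemma \ref{hull}. This gives \eqref{decide}.

Next, below every $q\in\QQ$ there are $r,s$ with $(r,s)\in A$. Suppose not. In $V$, build a tree of conditions below $q$ whose branches $u\in{}^\omega2$ generate pairwise mutually $K$-generic filters $g_u$, with $u\mapsto\dot y^{g_u}$ continuous. By \eqref{decide} and Theorem \ref{transfer}(1), the reals $\dot y^{g_u}$ are pairwise unrelated in $V$. In particular they are distinct, so they form a perfect set. This contradicts thinness.

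Given $q$, take $(q_0,q')\in A$ below $(q,q)$, and then $(q_1,q_2)\in A$ below $(q',q')$. As $A$ is open, $(q_0,q_1)\in A$. So the set of $q_2$ for which there are $q_0,q_1$ with $(q_0,q_1),(q_1,q_2)\in A$ is dense, and it belongs to $K$. Choose such a triple with $q_2\in g$. Pick a $K$-generic $g_0\ni q_0$ in $V$. Then pick $g_1\ni q_1$ in $V[G]$, generic over both $K[g_0]$ and $K[g]$. By \eqref{decide}, $z=\dot y^{g_0}$ and $w=\dot y^{g_1}$ are as required.
\end{proof}

So $\PP$ adds no new orbit if $R$ is transitive, and no new connected component if $R$ is a graph. By Theorem \ref{single}, case (ii) applies whenever $\PP$ is $\bS m$ and both $\PP$ and $\PP\times\PP$ are absolutely proper. The squares of the five tree forcings are proper in $\ZFC$ (see \cite[Section 3.3]{CS}, and \cite{Spi} for Miller forcing). Thus \cite[Question 7.2]{CS} has a negative answer.

\section{Proper forcings that destroy sharps}

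For $n\le\omega$, call $V$ \emph{$n$-minimal} if $\D_n$ holds and there is no transitive set model of $\ZFC+\D_n$. This is consistent relative to $\ZFC+\D_n$: in any model of that theory, pass to a transitive model of it of least height, if there is one.

\begin{theorem}\label{counter}
Suppose that $V$ is $n$-minimal. Each of the following adds a real $c$ which lies in no countable transitive model of $\ZFC$:
\begin{enumerate}
\item[(a)] a provably proper $\Pi^1_m$ forcing, if $n<\omega$;
\item[(b)] a proper Borel forcing.
\end{enumerate}
Both forcings are strongly arboreal and are defined without parameters.
\end{theorem}

Let $Z$ be the $\Sigma^1_2$ set of reals that lie in a countable transitive model of $\ZFC$. Every real with a sharp belongs to $Z$. Hence $c^\sharp$ does not exist, and the $\Sigma^1_3$ statement $Z\neq\RR$ holds in the extension but fails in $V$. Moreover, the equivalence relation $y\in Z\leftrightarrow z\in Z$ is thin and absolutely $\Delta^1_3$, and it acquires a new class.

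So (b) answers both parts of \cite[Question 7.1]{CS} negatively. Ikegami's questions ask whether every strongly arboreal, proper, provably $\Delta^1_2$ forcing satisfies $\bS4$-absoluteness under $\bD2$-determinacy, and whether it preserves $\D_0$ and $u_2$. By (b), both answers are negative. By Corollary \ref{pres}, both become positive if the forcing is provably proper.

\subsection{Coding a generic function into a real}

Both forcings begin with a forcing $\QQ$ of the following kind. Its conditions are countable objects, coded by reals and ordered by reverse inclusion. Finitely many conditions have a lower bound if and only if their union is a condition, and this is a Borel property of given conditions. Each $p\in\QQ$ includes a partial function $f_p$ from $\RR$ to $\RR$. We put $f_G=\bigcup_{p\in G}f_p$.

\begin{lemma}\label{code}
Suppose that $\QQ$ is Borel, respectively $\Pi^1_m$. There is a strongly arboreal forcing $\PP$ of the same complexity which is equivalent to $\QQ$ followed by a $\sigma$-centered forcing. It adds a real $c$ with the following property. For a function $\Phi_c\colon\RR\to\RR$ defined arithmetically from $c$, and for all reals $r\in V$, we have $\Phi_c(r)=f_G(r)$ if $f_G(r)$ is defined, and $\Phi_c(r)=0$ otherwise.
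\end{lemma}
\begin{proof}
For a real $u$, let $a_u\subseteq\omega$ be the set of codes of its finite initial segments. In $V[G]$ put
\[Y=\{0^\frown p:p\in G\}\cup\{1^\frown\langle r,i\rangle:f_G(r)(i)=1\}.\]
Let $\mathbb A$ be the almost disjoint coding of $Y$ \cite{JS}. Its conditions are pairs $(s,B)$ with $s\in{}^{<\omega}2$ and $B\subseteq Y$ finite. We have $(t,B')\le(s,B)$ if $s\subseteq t$, $B\subseteq B'$, and $t$ vanishes on $\bigcup_{u\in B}a_u\cap[|s|,|t|)$. This forcing is $\sigma$-centered. Its generic real $c$ is such that a real $u\in V$ lies in $Y$ if and only if $c$ vanishes almost everywhere on $a_u$. Let $\Phi_c(r)(i)=1$ if and only if this happens for $u=1^\frown\langle r,i\rangle$.

Call a finite set $B$ \emph{admissible} if it consists of reals $0^\frown p$, where the $p$ are conditions whose union $p_B$ is a condition, and of reals $1^\frown\langle r,i\rangle$ with $f_{p_B}(r)(i)=1$. Order the pairs $(s,B)$ with $B$ admissible as above. Then $(s,B)\mapsto(p_B,(s,B))$ is a dense embedding into $\QQ*\dot{\mathbb A}$. For density, take $p$ that decides the second coordinate to be $(s,B)$ and is strong enough that $B\cup\{0^\frown p\}$ is admissible.

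Let $T_{s,B}$ be the perfect tree of initial segments of those $t$ with $(t,B)\le(s,B)$. Let $\PP$ be the set of these trees, for admissible $B$. Clearly $\PP$ is strongly arboreal. A real $u$ lies in $B$ if and only if $a_u$ contains only finitely many splitting levels of $T_{s,B}$. So if $T_{t,B''}\subseteq T_{s,B}\cap T_{s',B'}$, then $B\cup B'\subseteq B''$, and $(t',B'')$ extends both $(s,B)$ and $(s',B')$ for any sufficiently long $t'\in T_{t,B''}$. Thus $(s,B)\mapsto T_{s,B}$ preserves order and incompatibility, and the two forcings are equivalent.

Finally, each $u\in B$ is recursive in $T_{s,B}$. Hence membership in $\PP$ has the same complexity as admissibility, and compatibility of given members of $\PP$ is Borel.
\end{proof}

\subsection{A provably proper $\Pi^1_m$ forcing}

\begin{proof}[Proof of Theorem \ref{counter}(a)]
Let $\vartheta(r,w)$ be a $\Pi^1_m$ formula such that every $\Pi^1_m(x)$ set has the form $\{w:\vartheta(r,w)\}$ for some $r\le_Tx$. Let $\QQ$ consist of the countable partial functions $f$ such that $\vartheta(r,f(r))$ holds for all $r\in\operatorname{dom}f$. This forcing is $\Pi^1_m$ and provably $\sigma$-closed. So the forcing $\PP$ of Lemma \ref{code} is $\Pi^1_m$ and provably proper. By density, $f_G(r)$ is defined whenever $\exists w\,\vartheta(r,w)$.

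Suppose that $c$ lies in a countable transitive model $K$ of $\ZFC$, of height $\gamma$. Put
\[A=\{(r,i):f_G(r)(i)=1\},\qquad A_c=\{(r,i):\Phi_c(r)(i)=1\}.\]
As $V[G]$ has no new reals, these predicates agree on $V[G]$. By induction on the levels, $L_\gamma[A]=L_\gamma[A_c]$. Call this model $J$. It is an inner model of $K$ satisfying $\ZFC$. It is also a countable transitive set in $V[G]$, so $J\in V$. Since $J$ is closed under $f_G$, the Tarski--Vaught test shows that it is $\Sigma^1_{m+1}$-correct in $V$.

We show that $J\models\D_n$, which contradicts minimality. If $n$ is even, then the determinacy of a given $\bP{n+1}$ game is a $\bS{n+3}$ statement, and $n+3=m+1$. So it holds in $J$.

If $n$ is odd, then $m=n+1$. Suppose that two $\bS m$ formulas are complementary in $J$. By correctness they are complementary in $V$, so the game they define is determined in $V$. Being a winning strategy for either player is $\bP m$, so $J$ contains one. Thus $J$ satisfies $\bD m$-determinacy. As $m$ is even, this implies $\bP m$-determinacy by a theorem of Martin (see \cite{KS}).
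\end{proof}

\subsection{A proper Borel forcing}

Let $T$ be the recursive theory in second-order arithmetic which states, for each finite $j\le n$:
\begin{itemize}
\item for every $x$ there is exactly one $w=h_j(x)$ with $\chi_j(x,w)$;
\item every true $\Sigma^1_{j+2}$ statement about $x$ has a witness arithmetical in $h_j(x)$.
\end{itemize}
Under $\D_n$ the reals satisfy $T$. Indeed, by Lemma \ref{corr} every companion of a collapse extension of $M_j^\sharp(x)$ contains a witness, and such a companion can be built arithmetically from $h_j(x)$.

\begin{lemma}\label{noZF}
If $V$ is $n$-minimal, then there is no transitive set model of $\mathsf{ZF}$ whose reals satisfy $T$.
\end{lemma}
\begin{proof}
Let $K$ be one, and let $J=L[A]^K$ for $A=\{(j,x,i):h_j^K(x)(i)=1\}$. Then $J\models\ZFC$ and $J$ is closed under each $h_j^K$. By the Tarski--Vaught test, $\Sigma^1_{j+2}$ formulas are absolute between $J$ and $K$. So $J\models\forall x\exists w\,\chi_j(x,w)$ for each finite $j\le n$. By Facts \ref{equiv} and \ref{def} and induction on $j$, we get $J\models\D_n$, a contradiction.
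\end{proof}

We shall add a function $f_G$ such that every countable Turing ideal of ground model reals closed under $f_G$ satisfies $T$. The side conditions will be coded models of $T$. We would like them to be $\beta$-models, but that requirement is not Borel. Instead we allow the other models too, and release the function from any model that its value proves incorrect.

For a real $e$, let $\sigma_e=\{(e)_i:i<\omega\}$. Let $S$ be the Borel set of all $e$ such that $\sigma_e$ is a Turing ideal, is closed under the jump, and satisfies $T$. Write $d\lhd e$ if $d\in\sigma_e$. This relation is transitive and irreflexive on $S$, and $d\lhd e$ implies $\sigma_d\subseteq\sigma_e$.

A real $w$ \emph{refutes} $e\in S$ if it computes a descending sequence in a linear order on $\omega$ that belongs to $\sigma_e$ and has no descending sequence in $\sigma_e$. This relation is arithmetical. Call $e$ \emph{genuine} if no real refutes it. We note three facts.
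\begin{enumerate}
\item[(G1)] If $X\prec V_\theta$ is countable and $\sigma_e=X\cap\RR$, then $e\in S$ and $e$ is genuine, by elementarity.
\item[(G2)] If $e$ is genuine and $d\lhd e$ is not, then some $w\in\sigma_e$ refutes $d$. Indeed, the relevant illfounded order lies in $\sigma_e$, so it has a descending sequence there.
\item[(G3)] The relation $\lhd$ is wellfounded on genuine reals. Indeed, if $d\lhd e$ are genuine, then the sum of all wellorders in $\sigma_d$ is arithmetical in $d$. So the supremum of the types of the wellorders in $\sigma_d$ is less than the corresponding supremum for $\sigma_e$.
\end{enumerate}

\begin{definition}
Let $\QQ$ consist of the pairs $p=(C_p,f_p)$ such that:
\begin{enumerate}
\item[(i)] $C_p$ is a finite subset of $S$, linearly ordered by $\lhd$;
\item[(ii)] $f_p$ is a finite partial function from $\RR$ to $\RR$;
\item[(iii)] if $e\in C_p$ and $r\in\sigma_e\cap\operatorname{dom}f_p$, then $f_p(r)\in\sigma_e$ or $f_p(r)$ refutes $e$.
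\end{enumerate}
The order is reverse inclusion in both coordinates.
\end{definition}

This is a Borel forcing of the kind required in Lemma \ref{code}. Put $C_G=\bigcup_{p\in G}C_p$.

\begin{lemma}\label{proper}
$\QQ$ is proper. Every countable set of reals in $V$ is contained in $\sigma_e$ for some genuine $e\in C_G$.
\end{lemma}
\begin{proof}
Let $X\prec V_\theta$ be countable, $p\in X$, and $\sigma_e=X\cap\RR$. By (G1), $q=(C_p\cup\{e\},f_p)$ is a condition. This gives the second claim by density. We show that $q$ is $X$-generic.

Let $q'\le q$ and let $D\in X$ be dense. As $e$ is genuine, $f_{q'}$ maps reals of $X$ to reals of $X$. So $\bar q=(C_{q'}\cap X,f_{q'}\rest X)$ is a condition in $X$. Take $p'\le\bar q$ in $D\cap X$. We check that the union of $p'$ and $q'$ is a condition.

All elements of $C_{p'}$ lie $\lhd$-below $e$, and all elements of $C_{q'}\setminus X$ equal $e$ or lie above it. This gives (i). Clause (ii) holds since $f_{p'}\subseteq X$ extends $f_{q'}\rest X$. For (iii), first let $d\in C_{p'}$ and $r\in\sigma_d\cap\operatorname{dom}f_{q'}$. Then $r\in X$, so $f_{q'}(r)=f_{p'}(r)$ and (iii) for $p'$ applies. Next let $d\in C_{q'}\setminus X$. Then all values of $f_{p'}$ lie in $\sigma_e\subseteq\sigma_d$.
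\end{proof}

\begin{lemma}\label{extend}
Let $e\in C_p$ be genuine and let $r,x\in\sigma_e$. Suppose that $r\notin\sigma_d$ for all genuine $d\in C_p$ with $d\lhd e$. Then there are $p'\le p$ and $r'\equiv_Tr$ with $x\le_Tf_{p'}(r')$.
\end{lemma}
\begin{proof}
Choose $r'\equiv_Tr$ outside $\operatorname{dom}f_p$. By (G2), some $w\in\sigma_e$ computes $x$ and refutes all non-genuine $d\lhd e$ in $C_p$. Extend $f_p$ by $r'\mapsto w$. Clause (iii) holds for $e$ and the elements above it, since their ideals contain $w$. It holds for genuine $d\lhd e$ since $r'\notin\sigma_d$. The remaining $d$ are refuted by $w$.
\end{proof}

Let $\PP$ be the Borel forcing obtained from $\QQ$ by Lemma \ref{code}. It is proper by Lemma \ref{proper}. Let $V[G][c]$ be a $\PP$-generic extension.

\begin{lemma}\label{closed}
In $V[G][c]$, let $\tau\subseteq\RR^V$ be a countable Turing ideal closed under $f_G$. Then $\tau=\sigma_e$ for some $e\in C_G$. In particular, $\tau\in V$ and $\tau\models T$.
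\end{lemma}
\begin{proof}
By (G3), the genuine elements of $C_G$ are wellordered by $\lhd$. For $r\in\RR^V$, let $e(r)$ be the least one with $r\in\sigma_{e(r)}$. We first claim that
\begin{equation}\label{least}
\sigma_{e(r)}\subseteq\tau\quad\text{for all }r\in\tau.
\end{equation}
Let $x\in\sigma_{e(r)}$. Take $p_0\in G$ which decides $e(r)$ and has $e(r)\in C_{p_0}$. Lemma \ref{extend} applies to every $p\le p_0$. By genericity, $x\le_Tf_G(r')$ for some $r'\equiv_Tr$. So $x\in\tau$.

As $\PP$ is proper, $\tau$ is covered by a countable set in $V$. By Lemma \ref{proper}, there is a least genuine $e\in C_G$ with $\tau\subseteq\sigma_e$. Every genuine $d\lhd e$ in $C_G$ belongs to $\tau$. Indeed, there is $r\in\tau\setminus\sigma_d$; then $d\lhd e(r)$, and \eqref{least} applies.

Now let $x\in\sigma_e$. For a condition $p$ with $e\in C_p$, let $r_p$ be the largest genuine $d\lhd e$ in $C_p$, or $0$ if there is none. Lemma \ref{extend} applies with $r=r_p$. By genericity, there are $p\in G$ and $r'\equiv_Tr_p$ with $x\le_Tf_G(r')$. We have just seen that $r_p\in\tau$, so $x\in\tau$. Thus $\tau=\sigma_e$.
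\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(b)]
Suppose that $c$ lies in a countable transitive model $K$ of $\ZFC$, of height $\gamma$. Working in $K$, define an increasing sequence as follows. Let $\tau_{<\alpha}=\bigcup_{\beta<\alpha}\tau_\beta$, and let $\tau_\alpha$ be the least Turing ideal which is closed under $\Phi_c$ and contains the reals of $L(\tau_{<\alpha})$.

We show by induction that $\tau_\alpha\subseteq\RR^V$. If this holds below $\alpha$, then $\tau_{<\alpha}$ is empty or satisfies the hypothesis of Lemma \ref{closed}. Hence $\tau_{<\alpha}\in V$, and so
\[L(\tau_{<\alpha})^K=L_\gamma(\tau_{<\alpha})\in V.\]
Since $\Phi_c$ maps $\RR^V$ into $\RR^V$, it follows that $\tau_\alpha\subseteq\RR^V$.

By Replacement in $K$, the sequence is eventually constant, with value $\tau$ say. By Lemma \ref{closed}, $\tau\in V$ and $\tau\models T$. So $L_\gamma(\tau)\in V$ is a transitive model of $\mathsf{ZF}$ whose set of reals is $\tau$. This contradicts Lemma \ref{noZF}.
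\end{proof}

\section{Open questions}

Theorem \ref{iter} needs generic conditions over arbitrary candidates, whereas Theorem \ref{single} does not.

\begin{question}
Does every countable support iteration of provably proper $\bS2$ forcings preserve $\D_n$?
\end{question}

For provably proper forcings, part (b) of \cite[Question 7.1]{CS} remains open when the square is not capturing and the relation is neither $\bS{n+2}$ nor $\bP{n+2}$.

\begin{question}
Can the hypothesis on $\PP\times\PP$ be dropped from Theorem \ref{thin}(ii) if $\PP$ is a provably proper $\bS2$ forcing?
\end{question}

\begin{thebibliography}{99}
\bibitem{CS} F. Castiblanco, P. Schlicht, Preserving levels of projective determinacy by tree forcings, Ann. Pure Appl. Logic 172 (2021); arXiv:1810.12079.
\bibitem{David} R. David, A $\Pi^1_2$ singleton with no sharp in a generic extension of $L^\sharp$, Israel J. Math. 31 (1978) 343--352.
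\bibitem{FM} M. Foreman, M. Magidor, Large cardinals and definable counterexamples to the continuum hypothesis, Ann. Pure Appl. Logic 76 (1995) 47--97.
\bibitem{Ike} D. Ikegami, Forcing absoluteness and regularity properties, Ann. Pure Appl. Logic 161 (2010) 879--894.
\bibitem{JS} R. B. Jensen, R. M. Solovay, Some applications of almost disjoint sets, in: Mathematical Logic and Foundations of Set Theory, North-Holland, 1970, pp. 84--104.
\bibitem{JuS} H. Judah, S. Shelah, Souslin forcing, J. Symb. Log. 53 (1988) 1188--1207.
\bibitem{KS} A. S. Kechris, R. M. Solovay, On the relative consistency strength of determinacy hypotheses, Trans. Amer. Math. Soc. 290 (1985) 179--211.
\bibitem{Kel} J. Kellner, Preserving non-null with Suslin$^+$ forcings, Arch. Math. Logic 45 (2006) 649--664.
\bibitem{LS} A. L\'evy, R. M. Solovay, Measurable cardinals and the continuum hypothesis, Israel J. Math. 5 (1967) 234--248.
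\bibitem{MSW} S. M\"uller, R. Schindler, W. H. Woodin, Mice with finitely many Woodin cardinals from optimal determinacy hypotheses, J. Math. Log. 20 (2020); arXiv:1902.05890.
\bibitem{Nee} I. Neeman, Optimal proofs of determinacy, Bull. Symb. Logic 1 (1995) 327--339.
\bibitem{Nee2} I. Neeman, Forcing with sequences of models of two types, Notre Dame J. Form. Log. 55 (2014) 265--298.
\bibitem{NZ} I. Neeman, J. Zapletal, Proper forcing and $L(\RR)$, J. Symb. Log. 66 (2001) 801--810.
\bibitem{Rem} R. Schindler, Proper forcing and remarkable cardinals II, J. Symb. Log. 66 (2001) 1481--1492.
\bibitem{SS} R. Schindler, J. R. Steel, The self-iterability of $L[E]$, J. Symb. Log. 74 (2009) 751--779.
\bibitem{Sch} P. Schlicht, Thin equivalence relations and inner models, Ann. Pure Appl. Logic 165 (2014) 1577--1625.
\bibitem{Schurz} J. P. Sch\"urz, Cardinal characteristics on large cardinals, dissertation, TU Wien, 2021.
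\bibitem{Spi} O. Spinas, Ramsey and freeness properties of Polish planes, Proc. London Math. Soc. 82 (2001) 31--63.
\bibitem{Steel} J. R. Steel, Projectively well-ordered inner models, Ann. Pure Appl. Logic 74 (1995) 77--104.
\bibitem{Tod} S. Todor\v cevi\'c, A note on the proper forcing axiom, in: Axiomatic Set Theory, Contemp. Math. 31, Amer. Math. Soc., 1984, pp. 209--218.
\end{thebibliography}
\end{document}
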